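\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cP}{\mathcal P}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\heading}[1]{\bigskip\noindent\textsf{\textbf{#1}}}

\begin{document}

\title{Valuations and the Shape of the Inverse Kazhdan--Lusztig Polynomial}
\author{Claude}
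\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the limit shapes of inverse Kazhdan--Lusztig polynomials of matroids. Gao and Xie conjectured that these polynomials are log-concave. We prove that they need not even be unimodal, and that this already happens for series-parallel graphs. In fact, after translating and rescaling the degree, their coefficients approximate every probability distribution on the real line.

The proof comes from the theory of valuative characters. We show that, on cones over forests, every valuative matroid invariant that ignores parallel elements is a linear specialization of the chromatic symmetric function. One convolution then expresses the inverse Kazhdan--Lusztig polynomial of such a cone as a positive sum of products of ballot polynomials. We also give an explicit counterexample to log-concavity in rank seven.
\end{abstract}

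\tableofcontents

\section{Introduction}

\subsection{Log-concavity in the Kazhdan--Lusztig theory of matroids}

Elias, Proudfoot, and Wakefield \cite{EPW} attached a Kazhdan--Lusztig polynomial $P_M(t)$ to each matroid $M$. Gao and Xie \cite{GX} introduced the inverse Kazhdan--Lusztig polynomial $Q_M(t)$, which is its convolution inverse up to sign. Braden, Huh, Matherne, Proudfoot, and Wang \cite{BHMPW} proved that both have nonnegative coefficients. Our subject is a second prediction of Gao and Xie.

\medskip
\noindent\textbf{Conjecture.} \cite{GX} The coefficients of $Q_M(t)$ form a log-concave sequence with no internal zeros.
\medskip

\noindent The conjecture has been proved for:

$\bullet$ uniform matroids \cite{GX}, and more generally paving matroids \cite{XZ},

$\bullet$ thagomizer matroids, which come from the cones over stars \cite{GLX},

$\bullet$ fan matroids, which come from the cones over paths \cite{GLL}.

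\noindent On the other hand, Cheng and Liu \cite{CL} recently found matroids for which $P_M(t)$ is not unimodal. This suggests a broader question.

\medskip
\noindent\textbf{Question.} What can the coefficient sequence of $Q_M(t)$ look like?
\medskip

\noindent Theorem \ref{main:shapes} says that on a large scale it can look like anything, even for the cone over a tree.

\subsection{Valuative characters on cones over forests}

Ardila and Sanchez \cite{AS} showed that convolution in the Hopf monoid of generalized permutahedra preserves valuations. By reading the recursion for $Q_M(t)$ as a convolution, they deduced that it is a valuation. We use their point of view to compute it on a large family of graphs.

For a forest $\Gamma=(V,E)$, let $M_\Gamma$ be the graphic matroid of the \textbf{cone} over $\Gamma$, obtained by joining one new vertex to every vertex of $\Gamma$. The cone over a tree is planar, chordal, and series-parallel. We write $f_\Gamma$ for the value of a matroid invariant $f$ on $M_\Gamma$. For $A\subseteq E$, the \textbf{clusters} of $A$ are the connected components of $(V,A)$, isolated vertices included. Let $\lambda(A)$ be the partition that lists their numbers of vertices, and let $n(C)$ be the number of edges of a cluster $C$.

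We prove four main theorems.

\heading{The cluster expansion.} Valuativity forces a rigid form on $f_\Gamma$.

\begin{maintheorem}\label{main:cluster}
Let $f$ be a valuative invariant of loopless matroids that is unchanged by simplification. There are weights $w_\lambda$, indexed by partitions, such that
\[
f_\Gamma=\sum_{A\subseteq E}w_{\lambda(A)}\qquad\text{for every forest }\Gamma=(V,E).
\]
If $f$ is also a character, then there are weights $w_0,w_1,\ldots$ such that
\[
f_\Gamma=\sum_{A\subseteq E}\ \prod_{C\text{ cluster of }A}w_{n(C)}.
\]
\end{maintheorem}

Stanley's chromatic symmetric function is $X_\Gamma=\sum_A(-1)^{|A|}p_{\lambda(A)}$ \cite{Stanley}, and in a forest $\lambda(A)$ determines $|A|$. Thus $f_\Gamma$ is a linear function of $X_\Gamma$.

\heading{Ballot polynomials.} For $n\geq0$ let
\[
b_n(t)=\sum_{0\leq j\leq n/2}\left(\binom nj-\binom n{j-1}\right)t^j .
\]

\begin{maintheorem}\label{main:formula}
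For every forest $\Gamma=(V,E)$,
\[
Q_\Gamma(t)=\sum_{A\subseteq E}\ \prod_{C\text{ cluster of }A}b_{n(C)}(t).
\]
\end{maintheorem}

\heading{Limit shapes.} Given a nonzero polynomial $F=\sum_j c_jt^j$ with $c_j\geq 0$, let $J(F)$ be a random variable that equals $j$ with probability $c_j/F(1)$.

\begin{maintheorem}\label{main:shapes}
For every Borel probability measure $\omega$ on $\R$ there are trees $\Gamma_1,\Gamma_2,\ldots$, real numbers $a_i$, and positive numbers $\sigma_i\to\infty$ such that
\[
\frac{J(Q_{\Gamma_i})-a_i}{\sigma_i}\quad\text{converges in distribution to }\omega .
\]
\end{maintheorem}

\begin{corollary}\label{cor:modes}
For all $m\geq1$ and $K>1$ there is a series-parallel graph whose inverse Kazhdan--Lusztig polynomial $\sum_jc_jt^j$ has indices $j_0<j_1<\cdots<j_{2m}$ with
\[
\min\{c_{j_{s-1}},\,c_{j_{s+1}}\}>K\,c_{j_s}>0\qquad\text{for all odd }s.
\]
In particular, the conjecture of Gao and Xie is false for graphic matroids, and hence for matroids representable over any given field.
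\end{corollary}

\heading{Small rank.} The graphs above are enormous, and we obtain them by a limiting argument. If one only asks for log-concavity to fail, and allows non-graphic matroids, there is an explicit example.

\begin{maintheorem}\label{main:seven}
For each $r\geq7$ there is a matroid of rank $r$, representable over $\F_7$, whose inverse Kazhdan--Lusztig polynomial is not log-concave.
\end{maintheorem}

In rank at most four $Q_M(t)$ has degree at most one, so the conjecture holds. We do not decide it in ranks five and six.

\subsection{Related work}

Theorem \ref{main:formula} extends the computations for stars \cite{GLX} and paths \cite{GLL} to all forests. Its proof passes through a four-term relation that Orellana and Scott \cite{OS} found for $X_\Gamma$, and that we derive from matroid polytopes. Valuativity was used to compute $Q_M(t)$ for paving and elementary split matroids in \cite{FS}.

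Braden, Ferroni, Matherne, and Nepal \cite{BFMN} disproved a conjecture of \cite{XZ} on the real-rootedness of a normalization of $Q_M(t)$, a property stronger than log-concavity. The closest earlier work is that of Cheng and Liu \cite{CL}, whose counterexamples for $P_M(t)$ come from deleting points of a finite projective geometry. We borrow that idea for Theorem \ref{main:seven}. Theorem \ref{main:shapes} has a different source, namely a competition between terms of the cluster expansion.

\subsection{Outline}

Section \ref{sec:background} collects what we need about valuations and Kazhdan--Lusztig polynomials. Sections \ref{sec:cluster} and \ref{sec:formula} prove Theorems \ref{main:cluster} and \ref{main:formula}. In Section \ref{sec:shapes} we build trees out of long paths and large stars, and prove Theorem \ref{main:shapes} and its corollary. Section \ref{sec:seven} proves Theorem \ref{main:seven}.

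\section{Background}\label{sec:background}

\subsection{Valuations and convolution}

All matroids in this paper are loopless, and $r(M)$ denotes the rank. The \textbf{matroid polytope} $\cP(M)$ is the convex hull of the vectors $e_B=\sum_{i\in B}e_i$, where $B$ runs over the bases of $M$. We write $\one_M$ for its indicator function.

A function $f$ on matroids, with values in a commutative ring, is

$\bullet$ a \textbf{valuation} if every integer relation $\sum_ic_i\one_{M_i}=0$ implies $\sum_ic_if(M_i)=0$,

$\bullet$ an \textbf{invariant} if it is constant on isomorphism classes,

$\bullet$ a \textbf{character} if it is an invariant with $f(\emptyset)=1$ and $f(M\oplus N)=f(M)f(N)$.

\noindent The \textbf{convolution} of two functions is
\[
(f\star g)(M)=\sum_{F\text{ flat}}f(M|_F)\,g(M/_F).
\]
This is the convolution of the Hopf monoid of matroids \cite{AA}, once $f$ and $g$ are extended by zero to matroids with loops. Its identity $\epsilon$ equals $1$ on the empty matroid and $0$ elsewhere. The constant function $\zeta=1$ has inverse $\mu$, the M\"obius number of the lattice of flats.

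\subsection{Kazhdan--Lusztig polynomials}

For a function $f$ with polynomial values, let $\overline f_M(t)=t^{r(M)}f_M(t^{-1})$. This operation respects convolution. The characteristic polynomial is $\chi=\mu\star\overline\zeta$.

\begin{definition}\cite{EPW,GX}
The polynomials $P_M$ and $Q_M$ equal $1$ when $M$ is empty, and have degree less than $r(M)/2$ otherwise. Subject to this, they are determined by
\[
\overline P=\chi\star P,\qquad \overline{\widehat Q}=\widehat Q\star\overline\chi,\qquad\text{where }\widehat Q_M=(-1)^{r(M)}Q_M .
\]
\end{definition}

Both are characters that depend only on the lattice of flats, and $P\star\widehat Q=\epsilon$ \cite{EPW,GX}. The defining equations can be rewritten as $\zeta\star\overline P=\overline\zeta\star P$ and $\overline{\widehat Q}\star\mu=\widehat Q\star\overline\mu$. In other words, the \textbf{$Z$-polynomial} \cite{PXY} and the \textbf{inverse $Z$-polynomial} \cite{FMSV},
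\begin{equation}\label{eq:ZY}
Z_M=\sum_{F\text{ flat}}t^{r(M|_F)}P_{M/_F},\qquad
Y_M=\sum_{F\text{ flat}}Q_{M|_F}\,t^{r(M/_F)}\,|\mu(M/_F)|,
\end{equation}
are \textbf{palindromic}: $\overline Z=Z$ and $\overline Y=Y$.

\begin{theorem}\cite{AS}\label{thm:AS}
The inverse Kazhdan--Lusztig polynomial is a valuation.
\end{theorem}

\section{The cluster expansion of a valuation}\label{sec:cluster}

In this section we find a linear relation among six matroids on five elements. We then transport it to cones over arbitrary forests and deduce Theorem \ref{main:cluster}.

\subsection{Parallel connections}

Let $K$ and $N$ be matroids whose ground sets share exactly one element $p$. The bases of their \textbf{parallel connection} $K\vee N$ have indicator vectors
\[
e_{B}+e_{B'}-e_p,\qquad B\text{ a basis of }K,\quad B'\text{ a basis of }N,\quad p\in B\cup B'.
\]
For graphs, this operation glues along the edge $p$ \cite[Section 7.1]{Oxley}.

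\begin{lemma}\label{lem:glue}
Let $K_1,\ldots,K_m$ have the same ground set and the same rank. If $\sum_ic_i\one_{K_i}=0$, then $\sum_ic_i\one_{K_i\vee N}=0$.
\end{lemma}

\begin{proof}
Let $H$ be the half-space of pairs $(z,z')$ with $z_p+z'_p\geq1$. The function $z_p+z'_p$ is integral on the vertices of $\cP(K_i)\times\cP(N)$, and changes by at most one along an edge. Hence cutting this product by $H$ creates no new vertices. It follows that $\cP(K_i\vee N)$ is the image of $(\cP(K_i)\times\cP(N))\cap H$ under the map $(z,z')\mapsto z+z'-e_p$.

This map is injective on the affine space where the coordinates of $z$ add up to $r(K_i)$ and those of $z'$ add up to $r(N)$, and that space does not depend on $i$. Taking a product with a fixed set, intersecting with a fixed set, and applying an injective map all preserve linear relations among indicator functions.
\end{proof}

\subsection{The sliding relation}

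\begin{proposition}\label{prop:slide}
Let $f$ be a valuative invariant that is unchanged by simplification. If the vertices $u,v,w$ lie in three different components of a forest $\Gamma$, then
\[
f_{\Gamma+uv+uw}-f_{\Gamma+uw}=f_{\Gamma+uv+vw}-f_{\Gamma+vw}.
\]
\end{proposition}

\begin{proof}
Let $I=\{u,v,w,x,y\}$. For a set partition $\tau$ of $I$ with at least two blocks, let $K_\tau$ be the dual of the rank two matroid whose parallel classes are the blocks of $\tau$. The circuits of $K_\tau$ are the complements of the blocks. Its polytope is cut out of the hypersimplex $\Delta=\{z\in[0,1]^I:\sum_iz_i=3\}$ by the inequalities $\sum_{i\in B}(1-z_i)\leq1$ for $B\in\tau$. Since $\sum_{i\in I}(1-z_i)=2$, a point of $\Delta$ violates at most one of them. Therefore
\[
\one_{K_\tau}=\one_\Delta-\sum_{B\in\tau}\one_{\{z\in\Delta\,:\,\sum_{i\in B}(1-z_i)>1\}}.
\]
This gives the relation
\begin{equation}\label{eq:six}
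\one_{K_{u|vx|wy}}+\one_{K_{ux|vwy}}+\one_{K_{v|x|uwy}}
=\one_{K_{v|ux|wy}}+\one_{K_{vx|uwy}}+\one_{K_{u|x|vwy}},
\end{equation}
because the same blocks occur on both sides. These six matroids are loopless and graphic of rank three. Their circuits of size at most three are listed in Table \ref{table}.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
$\tau$ & Short circuits of $K_\tau$ & Simplification of $K_\tau^\sharp$\\
\hline
$u|vx|wy$ & $uvx,\ uwy$ & $M_{\Gamma+uv+uw}$\\
$ux|vwy$ & $ux,\ vwy$ & $M_{\Gamma+vw}$\\
$v|x|uwy$ & $vx$ & $C_4^\sharp$\\
\hline
$v|ux|wy$ & $uvx,\ vwy$ & $M_{\Gamma+uv+vw}$\\
$vx|uwy$ & $vx,\ uwy$ & $M_{\Gamma+uw}$\\
$u|x|vwy$ & $ux$ & $C_4^\sharp$\\
\hline
\end{tabular}
\caption{The six matroids in \eqref{eq:six}. Here $C_4$ is the circuit on $\{u,v,w,y\}$.}\label{table}
\end{table}

In a cone, name each edge at the apex after its other endpoint. Let $\Gamma_u,\Gamma_v,\Gamma_w$ be the components of $\Gamma$ containing $u,v,w$, and let $\Gamma'$ be the rest of $\Gamma$. Put
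\[
K^\sharp=(K\vee M_{\Gamma_u}\vee M_{\Gamma_v}\vee M_{\Gamma_w})\oplus M_{\Gamma'}.
\]
By Lemma \ref{lem:glue}, the relation \eqref{eq:six} remains true when each $K_\tau$ is replaced by $K^\sharp_\tau$. Gluing the graphs gives the last column of the table. Now apply $f$ and cancel the two terms $f(C_4^\sharp)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:cluster}]
For a forest $\Gamma=(V,E)$ define
\[
D(\Gamma)=\sum_{A\subseteq E}(-1)^{|E|-|A|}f_{(V,A)},\qquad\text{so that}\qquad f_\Gamma=\sum_{A\subseteq E}D(V,A).
\]
Suppose that $uv,uw\in E$. We claim that replacing $uw$ by $vw$ does not change $D(\Gamma)$. Group the terms according to the subforest $\Gamma_0=(V,A-\{uv,uw\})$. Up to sign, each group is
\[
(f_{\Gamma_0+uv+uw}-f_{\Gamma_0+uw})-(f_{\Gamma_0+uv}-f_{\Gamma_0}),
\]
so the claim follows from Proposition \ref{prop:slide}.

This move keeps the vertex sets of the components and raises the degree of $v$. It is available unless the component of $v$ is a star centered at $v$. Thus we can turn every component into a star, and $D(\Gamma)$ depends only on the sizes of the components. This proves the first statement.

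The cone over a disjoint union of forests has the direct sum as its matroid. Hence $D$ is multiplicative when $f$ is a character, which proves the second statement.
\end{proof}

\section{The inverse Kazhdan--Lusztig polynomial of a cone}\label{sec:formula}

By Theorem \ref{thm:AS}, the polynomial $Q$ has a cluster expansion. To find its weights, it is enough to evaluate one convolution on stars.

\begin{proof}[Proof of Theorem \ref{main:formula}]
Let $w_n(t)$ be the weights given by Theorem \ref{main:cluster}, and let $T_N$ be the matroid of the cone over a star with $N$ edges. It has rank $N+1$, and consists of $N$ triangles that share one edge $s$. Since $T_0$ is a coloop, we have $w_0=1$ and
\begin{equation}\label{eq:star}
Q_{T_N}=\sum_{n=0}^N\binom Nnw_n .
\end{equation}
By induction, $\deg w_n\leq n/2$.

There are two kinds of flats in $T_N$.

$\bullet$ A flat containing $s$ consists of $s$ and $j$ whole triangles. The restriction is $T_j$, and the contraction simplifies to the Boolean matroid of rank $N-j$.

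$\bullet$ A flat avoiding $s$ consists of one edge from each of $j$ triangles. The restriction is Boolean, so its $Q$ is $1$. The contraction simplifies to $T_{N-j}$, which has characteristic polynomial $(t-1)(t-2)^{N-j}$, so $|\mu|=2^{N-j}$.

\noindent Hence \eqref{eq:ZY} and \eqref{eq:star} give
\[
Y_{T_N}=\sum_{j=0}^N\binom NjQ_{T_j}t^{N-j}+2^Nt(1+t)^N
=\sum_{n=0}^N\binom Nn(1+t)^{N-n}y_n,
\]
where $y_n=w_n+t(1+t)^n$. Since $Y$ is palindromic, induction shows that $t^{n+1}y_n(t^{-1})=y_n(t)$. For $j\leq n/2$, comparing the coefficients of $t^j$ and $t^{n+1-j}$ in $y_n$ gives
\[
[t^j]\,w_n+\binom n{j-1}=\binom nj .
\]
Thus $w_n=b_n$.
\end{proof}

\begin{example}
We have $b_0=b_1=1$, $b_2=1+t$, $b_3=1+2t$, and $b_4=1+3t+2t^2$. The path and the star on four vertices have $Q_\Gamma=8+4t$ and $Q_\Gamma=8+5t$, respectively. The path on five vertices has $Q_\Gamma=16+12t+2t^2$.
\end{example}

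\begin{remark}
Once the formula is known, it can be checked independently. A flat of $M_\Gamma$ is given by the set $S$ of vertices that it connects to the apex, and by any set of edges of $\Gamma-S$. If $\Gamma-S$ has $c$ components and $e$ edges, then these flats contribute $Q_{\Gamma[S]}\,t^c(1+2t)^e$ to $Y_\Gamma$. The factor $t^c(1+2t)^e$ is the cluster sum of $\Gamma-S$ with weights $t(1+t)^n$. Substituting Theorem \ref{main:formula} therefore yields $Y_\Gamma=\sum_A\prod_Cy_{n(C)}$, which is palindromic, as required.
\end{remark}

\section{Limit shapes}\label{sec:shapes}

We now read Theorem \ref{main:formula} probabilistically. The variable $J(FG)$ is the sum of independent copies of $J(F)$ and $J(G)$, while $J(F+G)$ is their mixture with weights proportional to $F(1)$ and $G(1)$. We write $\Rightarrow$ for convergence in distribution.

Two effects will compete. A cluster with about $N$ edges carries a factor of order $N^{-1/2}$, so large clusters prefer to merge. Merging them through a long path is exponentially expensive. Since each merger raises the typical degree by order $\sqrt N$, balancing the two effects produces several peaks.

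\subsection{Large stars}

The coefficients of $b_n$ telescope, so
\[
b_n(1)=\binom n{\lfloor n/2\rfloor}=2^nu_n,\qquad\text{where }0<u_n\leq1\text{ and }u_n\sim\sqrt{2/(\pi n)} .
\]
Suppose that a cluster with $n$ edges has $N$ further pendant edges at its disposal. Summing over the subsets of those edges gives the weight
\[
h_{n,N}(t)=\sum_{\ell=0}^N\binom N\ell b_{n+\ell}(t).
\]
Let $G$ be a standard normal variable, and let $R$ be an independent variable with $\Pr(R\geq x)=e^{-x^2/2}$ for $x\geq0$. Define
\[
\Xi=G/\sqrt{18}-R/\sqrt6 .
\]
We only need to know that $\Xi$ has finite variance and negative mean $-\gamma$, where $\gamma=\sqrt{\pi/12}$.

\begin{lemma}\label{lem:star}
If $N\to\infty$ and $n=o(\sqrt N)$, then
\[
h_{n,N}(1)\sim2^n3^N\sqrt{\frac3{\pi N}}\qquad\text{and}\qquad\frac{J(h_{n,N})-N/3}{\sqrt N}\Rightarrow\Xi .
\]
\end{lemma}

\begin{proof}
Let $\ell$ be a binomial variable with parameters $N$ and $2/3$. Then $h_{n,N}(1)=2^n3^N\,\E[u_{n+\ell}]$. By Hoeffding's inequality, $|\ell-2N/3|\leq N^{2/3}$ except with probability at most $2e^{-2N^{1/3}}$. In that range $u_{n+\ell}\sim\sqrt{3/(\pi N)}$ uniformly, and outside of it $u_{n+\ell}\leq1$. This proves the first claim. It also shows that reweighting the law of $\ell$ by $u_{n+\ell}$ changes it by $o(1)$ in total variation. Hence, for the reweighted law, we still have $(\ell-2N/3)/\sqrt N\Rightarrow\sqrt{2/9}\,G$.

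To sample $J=J(h_{n,N})$, we choose $\ell$ from the reweighted law and then sample $J(b_{n+\ell})$. For $0\leq j\leq d/2$ we have
\[
\Pr\big(J(b_d)\leq j\big)=\binom dj\Big/\binom d{\lfloor d/2\rfloor}.
\]
By the de Moivre--Laplace estimate, $(d-2J(b_d))/\sqrt d\Rightarrow R$ as $d\to\infty$. Thus the conditional law of $(n+\ell-2J)/\sqrt N$ given $\ell$ tends to the law of $\sqrt{2/3}\,R$, uniformly over the range above. The second claim now follows from
\[
2(J-N/3)=n+(\ell-2N/3)-(n+\ell-2J).\qedhere
\]
\end{proof}

\subsection{Long paths}

Let $p_d=Q_\Gamma(1)$ where $\Gamma$ is the path on $d$ vertices, and let $p_0=1$. A single cluster contributes at most $2^d$ to this number. The next lemma shows that this is an exponentially small share.

\begin{lemma}\label{lem:path}
The numbers $\rho_d=(2/5)^dp_d$ are at most $1$ and have a positive limit.
\end{lemma}

\begin{proof}
Let $\phi_i=(2/5)^ib_{i-1}(1)$ for $i\geq1$. Sorting by the cluster of the first vertex gives $\rho_0=1$ and $\rho_d=\sum_{i=1}^d\phi_i\rho_{d-i}$. Evaluating
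\[
\sum_{n\geq0}\binom n{\lfloor n/2\rfloor}z^{n+1}=\frac12\left(\frac{1+2z}{\sqrt{1-4z^2}}-1\right)
\]
at $z=2/5$ gives $\sum_i\phi_i=1$. The $\phi_i$ are positive and decay exponentially. Thus $\rho_d$ is the probability that a random walk from $0$ with step distribution $\phi$ visits $d$. By the renewal theorem \cite[Chapter XIII]{Feller}, it tends to $1/\sum_ii\phi_i>0$.
\end{proof}

\subsection{Stars joined by paths}

Fix a tree $\Sigma$ with at least one edge, and a positive integer $k$. Also fix an integer $g_e$ for each edge $e$, and a real number $\nu_v>0$ for each leaf $v$.

\begin{definition}
For a large integer $L$, put
\[
N=(5/4)^{2(k+1)L},\qquad L_e=kL+g_e,\qquad N_v=\lfloor\nu_vN\rfloor .
\]
Let $\Sigma_L$ be obtained from $\Sigma$ by subdividing each edge $e$ into a path with $L_e$ edges. Let $\Gamma_L$ be obtained from $\Sigma_L$ by attaching $N_v$ pendant edges to each leaf $v$.
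\end{definition}

For a subgraph $C$, let $N(C)$ and $\nu(C)$ be the sums of $N_v$ and $\nu_v$ over the leaves of $\Sigma$ that lie in $C$. Summing first over the pendant edges in Theorem \ref{main:formula}, we obtain
\[
Q_{\Gamma_L}=\sum_{A\subseteq E(\Sigma_L)}F_A,\qquad F_A=\prod_{C\text{ cluster of $A$ in }\Sigma_L}h_{n(C),N(C)} .
\]
The \textbf{type} of $A$ is the set $B$ of edges of $\Sigma$ whose whole path lies in $A$. Let $Q_{L,B}$ be the sum of the $F_A$ over all $A$ of type $B$. A cluster of $B$ in $\Sigma$ is \textbf{heavy} if it contains a leaf of $\Sigma$, and \textbf{light} otherwise. Define
\[
\cost(B)=k|B|+(k+1)\cdot\#\{\text{heavy clusters of }B\},\qquad g(B)=\sum_{e\in B}g_e .
\]

\begin{proposition}\label{prop:type}
Fix $B\subseteq E(\Sigma)$ and let $L\to\infty$.
\begin{enumerate}
\item We have
\[
\frac{Q_{L,B}(1)}{3^{N(\Sigma)}\,(5/2)^{|E(\Sigma_L)|}}
=\theta_L(B)\,(4/5)^{L\cost(B)+g(B)}\prod_{C\text{ heavy}}\nu(C)^{-1/2},
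\]
where $\theta_L(B)$ is bounded. If every light cluster of $B$ is a single vertex, then $\theta_L(B)$ has a limit $\theta(B)>0$ that does not depend on the numbers $g_e$ and $\nu_v$.
\item If the $\Xi_C$ are independent copies of $\Xi$, then
\[
\frac{J(Q_{L,B})-N(\Sigma)/3}{\sqrt N}\Rightarrow\sum_{C\text{ heavy}}\sqrt{\nu(C)}\ \Xi_C .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
A cluster in $\Sigma_L$ has $O(L)=o(\sqrt N)$ edges. Therefore the conclusions of Lemma \ref{lem:star} hold uniformly over all the clusters with $N(C)>0$.

1. Let $A$ have type $B$, and let $e\notin B$. Starting from the two ends of the path of $e$, the set $A$ contains runs of exactly $a_e$ and $a'_e$ consecutive edges. These runs miss $d_e=L_e-1-a_e-a'_e\geq0$ vertices of the path. Those vertices form a subpath on which $A$ is arbitrary, and summing over the choices there gives $p_{d_e}$. The remaining clusters of $A$ correspond to the clusters $C$ of $B$. The one that corresponds to $C$ has $n_C$ edges, where $n_C$ is the sum of $L_e$ over the edges $e$ of $C$, plus the lengths of the runs that start in $C$. Hence
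\[
Q_{L,B}(1)=\sum_{a,a'}\ \prod_{e\notin B}p_{d_e}\prod_Ch_{n_C,N(C)}(1).
\]
A light cluster contributes $2^{n_C}u_{n_C}$. By Lemma \ref{lem:star}, a heavy one contributes
\[
(1+o(1))\,2^{n_C}\,3^{N(C)}\sqrt{3/\pi}\ \nu(C)^{-1/2}\,(4/5)^{(k+1)L}.
\]
Distribute the factors $2^{n_C}$ among the edges of $\Sigma$, and divide by $(5/2)^{L_e}$ for each edge. Then an edge $e\in B$ contributes $(4/5)^{L_e}$, and an edge $e\notin B$ contributes $\frac25(4/5)^{a_e+a'_e}\rho_{d_e}$. This gives the stated formula with
\[
\theta_L(B)=(1+o(1))\prod_{C\text{ heavy}}\sqrt{3/\pi}\ \cdot\sum_{a,a'}\ \prod_{e\notin B}\tfrac25\,(4/5)^{a_e+a'_e}\rho_{d_e}\prod_{C\text{ light}}u_{n_C}.
\]
Since $\rho_d\leq1$ and $u_n\leq1$, the sum is dominated by a product of convergent geometric series. If every light cluster is a single vertex, then its $n_C$ depends only on $a$ and $a'$. In that case Lemma \ref{lem:path} and dominated convergence give a positive limit, which involves neither $g$ nor $\nu$.

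2. Choose any sequence of sets $A=A_L$ of type $B$. The variable $J(F_A)$ is a sum of independent variables, one for each cluster of $A$. The clusters with $N(C)=0$ contribute $O(L)$ in total. The others correspond to the heavy clusters of $B$, and have $N(C)\sim\nu(C)N$. By Lemma \ref{lem:star}, the claimed convergence holds for $J(F_A)$. As the sequence was arbitrary, the convergence is uniform in $A$ on each bounded continuous test function. It therefore passes to the mixture $J(Q_{L,B})$.
\end{proof}

\subsection{Caterpillars and universality}

By Proposition \ref{prop:type}, we should look for a tree $\Sigma$ with many types of minimum cost. For $m\geq1$, let $\Sigma^{m,k}$ consist of a path $o_0,o_1,\ldots,o_m$, together with $k$ pendant edges at each of $o_1,\ldots,o_m$. Its leaves are $o_0$ and the $mk$ pendant vertices. For $0\leq s\leq m$, let $B_s$ consist of the edges $o_{i-1}o_i$ and the pendant edges at $o_i$, for all $1\leq i\leq s$.

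\begin{lemma}\label{lem:cost}
The types of minimum cost in $\Sigma^{m,k}$ are exactly $B_0,\ldots,B_m$. Their light clusters are single vertices.
\end{lemma}

\begin{proof}
Define the excess of a cluster $C$ to be $k\,n(C)$ if it is light, and $k\,n(C)-(k+1)(l-1)$ if it contains $l\geq1$ leaves of $\Sigma^{m,k}$. The excesses of the clusters of $B$ add up to $\cost(B)-(k+1)(mk+1)$.

A single leaf has excess $0$. Any other cluster contains $i\geq1$ of the vertices $o_1,\ldots,o_m$, and $j\leq ki$ pendant vertices. Its excess is
\[
\begin{cases}
ki-j&\text{if it contains }o_0,\\
ki-j+1&\text{if it does not contain $o_0$, and }j\geq1,\\
k(i-1)&\text{if it does not contain $o_0$, and }j=0.
\end{cases}
\]
All of these are nonnegative. They all vanish exactly when the cluster of $o_0$ contains every pendant edge that touches it, and all other clusters are single vertices. This means that $B=B_s$ for some $s$.
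\end{proof}

\begin{proof}[Proof of Theorem \ref{main:shapes}]
Say that a probability measure is a \textbf{limit shape} if it satisfies the conclusion of the theorem. The set of limit shapes is preserved by increasing affine maps of $\R$. Since weak convergence is metrizable, a diagonal argument shows that this set is also closed. The measures that give positive mass to each point of a finite arithmetic progression, and no mass to its complement, are dense. It therefore suffices to treat
\[
\omega=\sum_{s=0}^m\omega_s\delta_s,\qquad m\geq1,\quad\omega_0,\ldots,\omega_m>0 .
\]

Fix $k$, and take $\Sigma=\Sigma^{m,k}$. For $1\leq i\leq m$, assign an integer $g_i$ to the edge $o_{i-1}o_i$, and a number $\nu_i\in(16/25,1]$ to one pendant vertex at $o_i$. Set $g_e=0$ and $\nu_v=1$ for all other edges and leaves. The quantity $z_i=(4/5)^{g_i}\sqrt{\nu_i}$ can be given any positive value. Since the constants $\theta(B_s)$ do not depend on these choices, we may choose $z_1,\ldots,z_m$ successively so that
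\begin{equation}\label{eq:tune}
\frac{\theta(B_s)\,z_1\cdots z_s}{\sqrt{1+sk}}=\theta(B_0)\,\frac{\omega_s}{\omega_0}\qquad\text{for }0\leq s\leq m .
\end{equation}

The heavy clusters of $B_s$ are the cluster $C_s$ of $o_0$, and the $(m-s)k$ pendant vertices at $o_{s+1},\ldots,o_m$. Let $L\to\infty$. By Proposition \ref{prop:type}.1 and Lemma \ref{lem:cost}, the share $Q_{L,B}(1)/Q_{\Gamma_L}(1)$ tends to zero unless $B$ is one of the $B_s$. For $B=B_s$ it tends to a number $\omega_s^{(k)}$ proportional to
\[
\theta(B_s)\,(4/5)^{g_1+\cdots+g_s}\,\nu(C_s)^{-1/2}\prod_{i>s}\nu_i^{-1/2}
=\frac{\theta(B_s)\,z_1\cdots z_s}{\sqrt{\nu(C_s)}}\ \prod_{i=1}^m\nu_i^{-1/2}.
\]
By \eqref{eq:tune}, this is proportional to $\omega_s\sqrt{(1+sk)/\nu(C_s)}$. Proposition \ref{prop:type}.2 now shows that
\[
m+\frac{J(Q_{\Gamma_L})-N(\Sigma)/3}{\gamma k\sqrt N}
\]
converges in distribution to the mixture $\eta_k$, with weights $\omega_s^{(k)}$, of the laws of
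\[
U_{s,k}=m+\frac1{\gamma k}\sum_{C\text{ heavy in }B_s}\sqrt{\nu(C)}\ \Xi_C .
\]
Thus $\eta_k$ is a limit shape.

Finally, let $k\to\infty$ with $m$ fixed. Whatever the values of the $\nu_i$ are, we have
\[
1+s(k-1)\leq\nu(C_s)\leq1+sk,
\]
so $\omega_s^{(k)}\to\omega_s$. Moreover, summing over the heavy clusters of $B_s$,
\[
\sum_C\sqrt{\nu(C)}=(m-s)k+O(\sqrt k),\qquad\sum_C\nu(C)\leq1+mk .
\]
Hence $U_{s,k}$ has mean $s+O(k^{-1/2})$ and variance $O(k^{-1})$, so it tends to $s$ in probability. We conclude that $\eta_k\to\omega$, and $\omega$ is a limit shape.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:modes}]
Apply Theorem \ref{main:shapes} to the uniform measure on $\{0,2,\ldots,2m\}$. For $0\leq s\leq2m$, consider the integers $j$ with $s-\frac12<(j-a_i)/\sigma_i\leq s+\frac12$. There are $(1+o(1))\sigma_i$ of them. Their share of $Q_{\Gamma_i}(1)$ tends to $1/(m+1)$ when $s$ is even, and to $0$ when $s$ is odd. Let $j_s$ maximize $c_j$ in this window when $s$ is even, and minimize it when $s$ is odd. Comparing with the averages over the windows gives $\min\{c_{j_{s-1}},c_{j_{s+1}}\}>Kc_{j_s}$ for odd $s$ and large $i$.

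If a tree has $n$ edges, then $\deg Q_\Gamma\leq n/2$, and the term $A=E$ in Theorem \ref{main:formula} is $b_n$. Hence $c_j>0$ exactly when $0\leq j\leq n/2$, and in particular $c_{j_s}>0$. A positive log-concave sequence is unimodal, so these polynomials are not log-concave.
\end{proof}

\section{A counterexample of rank seven}\label{sec:seven}

In this section we delete points from a projective geometry, following Cheng and Liu \cite{CL}. We compute $P$ on every flat, and then recover $Q$ by inverting under convolution. Write $\qbin nj$ for the Gaussian binomial coefficient over $\F_q$, and $[n]=\qbin n1$.

Choose a three-dimensional subspace $W$ of the hyperplane $x_0=0$ in $\F_q^7$, and a set $S\subset\F_q$ of size $q-2$. Let $M$ be the matroid of the points of $\mathbb P(\F_q^7)$ that lie outside of
\[
X=\mathbb P(W)\cup\{[1:x_1:\cdots:x_6]\ :\ x_1,\ldots,x_6\in S\}.
\]

\begin{proposition}\label{prop:seven}
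The matroid $M$ has rank seven, and $Q_M=c_0+c_1t+c_2t^2+c_3t^3$ where
\[
c_1=q^{10}[5]\big((q-2)^6+[3]\big)-q^6[5][3]+q^3[4],\qquad c_2=q\qbin42\big(q^2[3]-1\big),\qquad c_3=1 .
\]
\end{proposition}

\begin{proof}
Every line not contained in $\mathbb P(W)$ has at least two points outside of $X$. Indeed, if it lies in $x_0=0$ then it meets $X$ at most once. Otherwise some affine coordinate takes all $q$ values on it, including the two outside of $S$.

Let $N_i(U)$ be the number of $i$-dimensional subspaces of $U$ all of whose points lie in $X$, and let $N_i=N_i(\F_q^7)$. By the previous paragraph,
\[
N_0=1,\qquad N_1=(q-2)^6+[3],\qquad N_2=[3],\qquad N_3=1,\qquad N_i=0\ \text{ for }i>3 .
\]
If a subspace $U$ has a point outside of $X$, then each line of $U$ through that point has a second one, so $U$ is spanned by such points. Hence the nonempty flats of $M$ correspond to the subspaces not contained in $X$, with rank equal to dimension.

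The interval above a nonempty flat is a full lattice of subspaces. The Gaussian binomial coefficients are symmetric, so \eqref{eq:ZY} gives $P=\zeta$ and $\widehat Q=\mu$ on such lattices. In rank $j$ the M\"obius number is $\mu_j=(-1)^jq^{\binom j2}$.

For a flat $U$ of rank $n\geq1$, we therefore have
\[
Z_{M|_U}=P_{M|_U}+\sum_{i=0}^n\left(\qbin ni-N_i(U)\right)t^i .
\]
Since $Z$ is palindromic, $[t^i]P_{M|_U}=N_i(U)-N_{n-i}(U)$ for $i<n/2$. The right hand side vanishes when $U$ is contained in $X$. The identity $P\star\widehat Q=\epsilon$ reads $Q_M=\sum_{U}P_{M|_U}\,\mu_{7-\dim U}$, summed over the nonempty flats. We may extend this sum to all nonzero subspaces, and obtain
\[
c_i=\sum_{n=2i+1}^7\mu_{7-n}\left(\qbin{7-i}{n-i}N_i-\qbin{7-n+i}{i}N_{n-i}\right).
\]
For $i=3$ this is $N_3=1$. For $i=2$ it is
\[
\Big(q\qbin52-[5]+1\Big)N_2-q\qbin42N_3=q^3\qbin42N_2-q\qbin42N_3 .
\]
For $i=1$, the identity $\sum_{j=0}^6\mu_j\qbin6j=0$ shows that the coefficient of $N_1$ is $-\mu_6-[6]\mu_5=q^{10}[5]$. The coefficients of $N_2$ and $N_3$ are $-q^6[5]$ and $q^3[4]$.
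\end{proof}

\begin{proof}[Proof of Theorem \ref{main:seven}]
For $q=7$, Proposition \ref{prop:seven} gives
\[
c_1>7^{10}\cdot2801\cdot5^6>10^{16},\qquad c_2=7\cdot2850\cdot2792=55\,700\,400<10^8,\qquad c_3=1 .
\]
Thus $c_2^2<c_1c_3$. Adding coloops raises the rank and does not change $Q_M$.
\end{proof}

\end{document}
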